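\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{C$^\ast$}
\newcommand{\IB}{\mathbb B}
\newcommand{\IK}{\mathbb K}
\newcommand{\IM}{\mathbb M}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\IT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\acts}{\curvearrowright}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\Ad}{Ad}

\title[Pimsner algebras of endomorphisms]{Simplicity, KMS weights, and amenable actions for Pimsner algebras of endomorphisms via Fock matrices}
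\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55, Secondary 46L35}
\keywords{Pimsner algebras, quasi-free flows, KMS weights, amenable actions.}

\begin{document}

\begin{abstract}
Suzuki proved that the Cuntz--Pimsner algebra $\cO$ of a minimal family of $\ast$-endomorphisms is simple, as are its crossed products by suitable quasi-free flows.
We derive these results, in finite and infinite rank together, from one elementary norm estimate:
every quotient which is faithful on the coefficient algebra retains the finite corners of the Fock matrix.
The proof uses no gauge action, conditional expectation, or outerness argument.
We also give short proofs of the accompanying classification of KMS weights and of the amenability of the induced group actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Pimsner algebras \cite{Pim} are one of the main sources of amenable actions of non-amenable groups on simple \Cs-algebras.
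Ozawa and Suzuki \cite{OS} used them in the purely infinite case.
After finding the first stably finite examples in \cite{Suzsf}, Suzuki gave a general construction in \cite{Suz}.
It starts from a family $(\rho_s)_{s\in S}$ of $\ast$-endomorphisms of a \Cs-algebra $A$, and produces a Cuntz--Pimsner algebra $\cO$ with a quasi-free flow $\gamma$.
The main theorem of \cite{Suz} states that $\cO$ and $\cO\rtimes_\gamma\IR$ are simple under minimality assumptions.
Two further theorems make this useful for group actions.
One classifies the KMS weights of $\gamma$, and so detects stable finiteness.
The other passes amenability from an action on $A$ to the induced actions.

The aim of this article is to give simpler proofs of all three results at full strength.
The statements correspond as follows.
\begin{center}
\begin{tabular}{lll}
 & here & in \cite{Suz}\\ \hline
simplicity of $\cO$ & Theorem \ref{Thm:simple} & Theorems 4.3, 6.5\\
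simplicity of $\cO\rtimes_\gamma\IR$ & Theorem \ref{Thm:Rsimple} & Theorems 4.4, 6.6\\
KMS weights & Theorem \ref{Thm:KMS} & Theorems 5.1, 6.1\\
amenability & Theorem \ref{Thm:ame} & Theorems 7.1, 7.2
\end{tabular}
\end{center}

Let us first review the known proofs of simplicity.
Following Kishimoto and Kumjian \cite{KK}, Suzuki averages an ideal over the gauge action and then descends through a filtration of the fixed point algebra.
This is done separately for finite and infinite $S$.
It is done again for the crossed product, under an extra assumption which makes the gauge automorphisms approximately inner there.
Several general theorems also apply.
For infinite $S$ one can use the uniqueness theorem of Fowler and Raeburn (\cite{FR}, Theorem 3.1), whose proof rests on two successive conditional expectations,
or Kitamura's simplicity criterion for Toeplitz--Pimsner algebras (\cite{Kit}, Corollary 2.14).
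Carlsen, Kwa\'sniewski, and Ortega \cite{CKO} give criteria in terms of topological freeness.
Most recently, Mukohara and Suzuki \cite{MS} characterized simplicity and classified KMS weights for a wide class of Cuntz--Pimsner algebras.
They decompose the stabilization as a crossed product by $\mathbb Z$, and obtain simplicity from minimality and proper outerness of the automorphism.
Their results are much more general than ours, and what we claim as new is the proofs.

Our argument needs none of this structure theory.
An element $y$ of the Toeplitz--Pimsner algebra is a matrix $[y_{\mu,\nu}]$ over $A$, indexed by words in $S$.
If $y$ is a polynomial in the generators, then for suitable words $w$ one has
\[T_{\mu w}^\ast\, y\, T_{\nu w}=\rho_w(y_{\mu,\nu}).\]
Hence the finite corners of the matrix of $y$ can be recovered in any quotient which is faithful on $A$, and these corners determine the norm.
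(For finite $S$, one discards finitely many rows and columns.)
This is Lemma \ref{Lem:key}, and the simplicity of $\cO$ follows at once.
The crossed product is an algebra of the same kind over $C_0(\IR,A)$, so the lemma applies to it too, and the extra assumption of \cite{Suz} is not needed.

The non-overlapping words $w$ go back to Cuntz \cite{Cun} and also appear in \cite{Suz}.
There they serve to isolate the gauge invariant part of $y$, which must then be analyzed.
Here they recover the entries of all degrees simultaneously, so nothing is left to analyze.
This is close in spirit to the treatment of topologically free actions by Archbold and Spielberg \cite{AS}.
The description of the crossed product is a known special case of the Hao--Ng isomorphism \cite{HN}, recorded for flows in \cite{MS}; we check it directly.

For KMS weights we keep two ingredients of \cite{Suz}: the formula on monomials, and cutting down by an approximate unit.
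Positivity comes from an explicit sum over the diagonal of the Fock matrix, modelled on the finite and infinite type states of Laca and Neshveyev \cite{LN}.
This removes the need for almost periodicity and for extending traces on fixed point algebras.
For amenability, \cite{Suz} relies on the fixed point algebra theorem for compact groups (\cite{OS}, Theorem 5.1) and on an induction over extensions.
We instead average one completely positive map.
It is a variant of Cuntz's canonical endomorphism, and the description of its fixed points as a commutant is classical (cf.~\cite{Lac}).

\subsection*{Notations}
\begin{itemize}
\item $\IN=\{0,1,2,\ldots\}$.
\item Ideals are closed and two-sided, except for the Pedersen ideal $\Ped(A)$.
The ideal generated by a subset $X\subset A$ is $\cI(X)$.
\item $\cM(A)$ is the multiplier algebra of $A$, and $Z(M)$ is the center of a von Neumann algebra $M$.
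\item For a finite set $F$, $\IM_F(A)$ is the \Cs-algebra of $F\times F$ matrices over $A$.
\end{itemize}

\section{Preliminaries}
The facts collected here are used only in Sections \ref{section:KMS} and \ref{section:equiv}.

\subsection{KMS weights}\label{subsection:KMS}
All weights are nonzero, lower semi-continuous, and densely defined.
A weight is extended linearly to the span of the positive elements on which it is finite.

Fix a flow $\gamma$ on a \Cs-algebra and $\beta\in\IR$.
For a $\gamma$-entire element $y$, put $y^\sharp:=\gamma_{-i\beta/2}(y)$.
A \emph{$\gamma$-$\beta$-KMS weight} is a $\gamma$-invariant weight $\varphi$ with
\begin{equation}\label{eq:KMS}
\varphi(y^\ast y)=\varphi(y^\sharp y^{\sharp\ast})\quad\text{for all entire }y.
\end{equation}
In \cite{Suz} this identity is required only on a smaller algebra of entire elements, and in \cite{Kus} on the whole domain of $\gamma_{-i\beta/2}$.
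These definitions agree by Kustermans's theorem (\cite{Kus}; see also \cite{Thom}).

We use the usual smoothing maps
\[R_k(y):=\sqrt{k/\pi}\int_\IR e^{-kt^2}\gamma_t(y)\,dt,\quad k\geq1.\]
They are completely positive contractions converging pointwise to the identity.
Each $R_k(y)$ is entire, the map $y\mapsto R_k(y)^\sharp$ is bounded, and $R_k(y)^\sharp=R_k(y^\sharp)$ when $y$ is entire.
An invariant weight satisfies $\varphi\circ R_k\leq\varphi$, by lower semi-continuity.

The Pedersen ideal is the smallest dense algebraic ideal (\cite{Ped}, Section 5.6).
It is spanned by its positive elements, and also by products of two of its elements.
It is preserved by $\ast$-endomorphisms, and tracial weights are finite on it.
If $A$ is separable, then $\Ped(A)$ contains an approximate unit $(e_n)_{n\in\IN}$ of positive contractions with $e_ne_{n+1}=e_n$.

\subsection{Amenable actions}\label{subsection:ame}
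Let $G$ be a locally compact group.
A $G$-von Neumann algebra $M$ is \emph{amenable} if there is an equivariant conditional expectation $L^\infty(G)\vt M\to M$ \cite{AD}.
Every $G$-\Cs-algebra $A$ has an enveloping $G$-von Neumann algebra, which we denote by $A''$.
Non-degenerate equivariant $\ast$-homomorphisms from $A$ to $G$-von Neumann algebras extend normally to $A''$.
The action on $A$ is \emph{amenable} if $A''$ is amenable (see \cite{BEW}, \cite{OS}, and \cite{BC}, Theorem 1.2).

By Theorem 1.1 of \cite{BC}, an action $\alpha\colon G\acts M$ is amenable if and only if there is a net of norm continuous, compactly supported functions $\xi_j$ from $G$ to the $G$-continuous part of $Z(M)$ with
\[\int_G\xi_j(h)^\ast\xi_j(h)\,dh=1,\qquad \int_G\xi_j(h)^\ast\alpha_g(\xi_j(g^{-1}h))\,dh\to1\]
ultraweakly, uniformly for $g$ in compact sets.
We only need the following immediate consequence.
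\begin{itemize}
\item[$(\ast)$] If $M$ is amenable and there is a unital normal equivariant $\ast$-homomorphism $Z(M)\to Z(N)$, then $N$ is amenable.
\end{itemize}

\section{The Pimsner algebra of a family of $\ast$-endomorphisms}\label{section:corr}
Let $A$ be a nonzero \Cs-algebra.
Let $S$ be either $\IN$ or $\{0,\ldots,d-1\}$ with $2\leq d<\infty$, and let $(\rho_s)_{s\in S}$ be non-degenerate $\ast$-endomorphisms of $A$.
As in \cite{Suz}, we always impose the following condition.
\begin{itemize}
\item[(F)] If $S=\IN$, then $\limsup_{n}\|\rho_n(a)\|=\|a\|$ for all $a\in A$.
If $S$ is finite, then each $\rho_s$ is injective.
\end{itemize}
An ideal $I\subset A$ is \emph{invariant} if $\rho_s(I)\subset I$ for all $s\in S$.
The family is \emph{minimal} if $\{0\}$ and $A$ are the only invariant ideals.

Let $W$ be the set of finite words in $S$, including the empty word $\emptyset$.
For $\mu=s_1\cdots s_k$, put $|\mu|:=k$ and $\rho_\mu:=\rho_{s_k}\circ\cdots\circ\rho_{s_1}$.
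Represent $A$ faithfully and non-degenerately on a Hilbert space $H$.
On $\ell^2(W)\otimes H$, define isometries $T_\mu$ and a faithful representation of $A$ by
\[T_\mu(\delta_\nu\otimes h):=\delta_{\mu\nu}\otimes h,\qquad a(\delta_\nu\otimes h):=\delta_\nu\otimes\rho_\nu(a)h.\]
Then $aT_\mu=T_\mu\rho_\mu(a)$, and $T_\mu^\ast T_\nu=0$ unless one of $\mu,\nu$ is a prefix of the other.
Hence
\[\cT:=\overline{\spa}\{T_\mu aT_\nu^\ast:\mu,\nu\in W,\ a\in A\}\]
is a \Cs-algebra, the inclusion $A\subset\cT$ is non-degenerate, and $T_\mu\in\cM(\cT)$.
This is the Toeplitz--Pimsner algebra of the \Cs-correspondence $\ell^2(S)\otimes A$ with left action $\bigoplus_s\rho_s$, as defined in \cite{Pim}.
Indeed, $\ell^2(W)\otimes A$ is its Fock module, and we have tensored that module with $H$ over $A$.
In particular $\cT$ does not depend on $H$.

We regard $y\in\cT$ as a matrix $[y_{\mu,\nu}]_{\mu,\nu\in W}$, and call it the \emph{Fock matrix} of $y$.
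The entries lie in $A$, because
\begin{equation}\label{eq:entry}
(T_\kappa aT_\lambda^\ast)_{\mu,\nu}=
\begin{cases}\rho_\eta(a)&\text{if }(\mu,\nu)=(\kappa\eta,\lambda\eta)\text{ for some }\eta\in W,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Put $\cK:=\{0\}$ if $S=\IN$, and $\cK:=\IK(\ell^2(W))\otimes A$ if $S$ is finite.
In the latter case $\cK$ is the ideal of $\cT$ generated by the elements $a-\sum_sT_s\rho_s(a)T_s^\ast$, whose only nonzero entry is $a$ at $(\emptyset,\emptyset)$.
By (F), we have $A\cap\cK=\{0\}$, and in both cases the Cuntz--Pimsner algebra is
\[\cO:=\cT/\cK.\]
We keep the symbols $a$ and $T_\mu$ for their images in $\cM(\cO)$.

Fix real numbers $(x_s)_{s\in S}$.
Put $x_\mu:=x_{s_1}+\cdots+x_{s_k}$ for $\mu=s_1\cdots s_k$, and $U_t(\delta_\mu\otimes h):=e^{itx_\mu}\delta_\mu\otimes h$.
The \emph{quasi-free flow} $\gamma_t:=\Ad U_t$ acts on $\cT$ and on $\cO$.
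It fixes $A$ and satisfies $\gamma_t(T_\mu)=e^{itx_\mu}T_\mu$.
The choice $x_s=1$ for all $s$ gives the gauge action.

\begin{Rem}
In \cite{Suz}, $\cT$ is described both concretely and by its universal property (\cite{Pim}, Theorem 3.4).
We never use universality.
For readers who take it as the definition, here is a short proof that the two descriptions agree, by the shift argument found in \cite{Hir}.
Let $A$ act non-degenerately on $H_0$, and let $V_s$ be isometries on $H_0$ with orthogonal ranges and $aV_s=V_s\rho_s(a)$.
Put $\hat V_s:=V_s\otimes v$, where $v$ is the unilateral shift, and put $H_1:=\bigcap_s\ker\hat V_s^\ast$.
Then $H_1$ is $A$-invariant, and $H_0\otimes\ell^2(\IN)=\bigoplus_{\mu}\hat V_\mu H_1$ because $v^nv^{\ast n}\to0$ strongly.
So $T_\mu aT_\nu^\ast\mapsto V_\mu aV_\nu^\ast\otimes v^{|\mu|}v^{\ast|\nu|}$ is the Fock representation induced from $H_1$, and is contractive.
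Slicing with the unit vectors $k^{-1/2}(\delta_1+\cdots+\delta_k)$ and letting $k\to\infty$ shows that $T_\mu aT_\nu^\ast\mapsto V_\mu aV_\nu^\ast$ is contractive as well.
\end{Rem}

\section{Simplicity of $\cO$ and $\cO\rtimes_\gamma\IR$}
Both simplicity theorems come from the next lemma.

\begin{Lem}\label{Lem:key}
If $I$ is an ideal of $\cT$ with $I\cap A=\{0\}$, then $I\subset\cK$.
\end{Lem}
\begin{proof}
Let $w_n$ be the one-letter word $n$ if $S=\IN$, and the word $0^n1$ ($n$ zeros followed by a one) if $S$ is finite.
For fixed $\mu,\nu\in W$ and all large $n$,
\begin{equation}\label{eq:orth}
T_{\mu w_n}^\ast T_{\nu w_n}=\delta_{\mu,\nu}1.
\end{equation}
This is clear if $|\mu|=|\nu|$.
If $|\mu|<|\nu|$, compare the last letter of $\mu w_n$ with the letter of $\nu w_n$ in the same position.
For large $n$ they differ: they are $n$ and a letter of $\nu$ in the first case, and $1$ and $0$ in the second.

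Let $y$ be a finite sum of terms $T_\kappa aT_\lambda^\ast$.
Put $W_0:=W$ if $S=\IN$.
If $S$ is finite, let $W_0$ consist of the words at least as long as every $\kappa$ and $\lambda$ in the sum.
For fixed $\mu,\nu\in W_0$ and all large $n$, we claim that
\begin{equation}\label{eq:key}
T_{\mu w_n}^\ast\,y\,T_{\nu w_n}=\rho_{w_n}(y_{\mu,\nu}).
\end{equation}
It suffices to check this for one term $T_\kappa aT_\lambda^\ast$.
Both sides vanish unless $\mu=\kappa\mu'$ and $\nu=\lambda\nu'$ for some words $\mu',\nu'$.
(For $S=\IN$, take $n$ larger than all letters of $\kappa$ and $\lambda$.)
In that case the left side is $T_{\mu'w_n}^\ast T_{\nu'w_n}\rho_{w_n}(\rho_{\nu'}(a))$, so \eqref{eq:key} follows from \eqref{eq:orth} and \eqref{eq:entry}.

Fix a finite set $F\subset W_0$.
For large $n$, the row $(T_{\mu w_n})_{\mu\in F}$ is an isometry by \eqref{eq:orth}.
Compression by this row maps $I$ into $\IM_F(I)$, and maps $y$ to $[\rho_{w_n}(y_{\mu,\nu})]\in\IM_F(A)$.
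Since $A\to\cT/I$ is injective, it is isometric on matrices, and so
\[\big\|[\rho_{w_n}(y_{\mu,\nu})]_{\mu,\nu\in F}\big\|\leq\|y+I\|.\]
By (F), the $\ast$-homomorphism $a\mapsto(\rho_{w_n}(a))_n$ from $A$ to $\ell^\infty(\IN,A)/c_0(\IN,A)$ is also injective, hence isometric on matrices.
Taking the upper limit over $n$, we get
\[\big\|[y_{\mu,\nu}]_{\mu,\nu\in F}\big\|\leq\|y+I\|.\]
The supremum of the left side over $F$ is $\|PyP\|$, where $P$ is the projection onto $\ell^2(W_0)\otimes H$.
Now $y-PyP\in\cK$: it is zero if $S=\IN$, and has finitely many nonzero entries if $S$ is finite.
Thus $\|y+\cK\|\leq\|y+I\|$.
By density this holds for every $y\in\cT$, and therefore $I\subset\cK$.
\end{proof}

\begin{Thm}\label{Thm:simple}
If $(\rho_s)_{s\in S}$ is minimal, then $\cO$ is simple.
\end{Thm}
\begin{proof}
Let $I$ be an ideal of $\cT$ which strictly contains $\cK$.
The ideal $I\cap A$ is nonzero by Lemma \ref{Lem:key}, and invariant because $\rho_s(a)=T_s^\ast aT_s$.
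Hence $A\subset I$, and $I=\cT$.
\end{proof}

We turn to the crossed product.
In \cite{Suz} the next theorem carries the additional assumption that
\begin{equation}\label{eq:diag}
\text{the closure of $\{(e^{itx_s})_{s\in S}:t\in\IR\}$ in $\IT^S$ contains the constant families.}
\end{equation}

\begin{Thm}\label{Thm:Rsimple}
Let $(\rho_s)_{s\in S}$ be minimal.
Suppose that every nonzero ideal $I\subset A$ admits a nonzero ideal $J\subset A$ for which
$\{x_\mu:\mu\in W,\ J\subset\cI(\rho_\mu(I))\}$ is dense in $\IR$.
Then $\cO\rtimes_\gamma\IR$ is simple.
\end{Thm}

On $\tilde A:=C_0(\IR,A)$, consider the non-degenerate $\ast$-endomorphisms
\[\tilde\rho_s(f)(p):=\rho_s(f(p+x_s)),\quad p\in\IR.\]
They satisfy (F), since $\|\tilde\rho_s(f)\|=\sup_p\|\rho_s(f(p))\|$.
Let $\tilde\cT$, $\tilde\cK$, $\tilde\cO$ be the associated algebras.

\begin{Lem}\label{Lem:skew}
We have $\cO\rtimes_\gamma\IR\cong\tilde\cO$.
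\end{Lem}
\begin{proof}
Since $\gamma=\Ad U$, the regular representation of $\cT\rtimes_\gamma\IR$ on $\ell^2(W)\otimes H\otimes L^2(\IR)$ is equivalent to the one given by $y\mapsto y\otimes1$ and $t\mapsto U_t\otimes l_t$, where $l_t$ is translation.
After the Fourier transform, $U_t\otimes l_t$ multiplies the $\mu$th summand by the function $p\mapsto e^{it(p+x_\mu)}$.
So $f\in C_0(\IR)\cong\mathrm C^\ast(\IR)$ multiplies it by $f(\cdot+x_\mu)$, and $af$ acts on it as $\tilde\rho_\mu(f\otimes a)$.
This is the representation of $\tilde A$ used to define $\tilde\cT$.
As $T_\nu^\ast f=f(\cdot+x_\nu)T_\nu^\ast$, the products $T_\mu aT_\nu^\ast f$ span a dense subspace of $\tilde\cT$.
Thus $\cT\rtimes_\gamma\IR=\tilde\cT$, and in the same way $\cK\rtimes_\gamma\IR=\tilde\cK$.
Crossed products by $\IR$ preserve short exact sequences, so we may pass to the quotients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Rsimple}]
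By Lemma \ref{Lem:skew} and Theorem \ref{Thm:simple}, it suffices to show that $(\tilde\rho_s)_{s\in S}$ is minimal.
Let $L\subset\tilde A$ be a nonzero invariant ideal.
Its fibers $L_p:=\{f(p):f\in L\}$ are ideals of $A$, and
\[\rho_\mu(L_{p+x_\mu})\subset L_p\quad\text{for }\mu\in W,\ p\in\IR.\]
Take $f\in L_+$ and $p_0\in\IR$ such that $a:=f(p_0)$ has norm one.
For $p$ in the open set $\Omega:=\{p:\|f(p)-a\|<1/2\}$, the fiber $L_p$ contains the nonzero ideal $I$ generated by $(a-1/2)_+$.
Choose $J$ for this $I$.
For any $p\in\IR$, there is a word $\mu$ with $p+x_\mu\in\Omega$ and $J\subset\cI(\rho_\mu(I))$, whence $J\subset L_p$.
So the invariant ideal $\bigcap_pL_p$ is nonzero, and equals $A$ by minimality.
Every irreducible representation of $\tilde A$ factors through a point evaluation, so none of them vanishes on $L$.
Hence $L=\tilde A$.
\end{proof}

The proof also covers the variant in Remark 4.8 of \cite{Suz}, where the minimality of $(\tilde\rho_s)_{s\in S}$ is assumed directly.

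\section{Classification of $\gamma$-KMS weights on $\cO$}\label{section:KMS}
In this section $A$ is separable, and minimality is not assumed.
Fix $\beta\in\IR$ and put $c_\mu:=e^{-\beta x_\mu}$.

\begin{Thm}\label{Thm:KMS}
Restriction to $A$ is a bijection from the gauge invariant $\gamma$-$\beta$-KMS weights on $\cO$ onto the tracial weights $\tau$ on $A$ satisfying
\begin{equation}\label{eq:sub}
\sum_{s\in S}c_s\tau(\rho_s(a))\leq\tau(a)\quad\text{for }a\in\Ped(A)_+,
\end{equation}
where equality is required if $S$ is finite.
If $x_\mu\neq0$ for all $\mu\neq\emptyset$, then every $\gamma$-$\beta$-KMS weight is gauge invariant.
\end{Thm}

\begin{Rem}
Condition \eqref{eq:diag}, which is assumed in \cite{Suz}, implies the last hypothesis.
Indeed, if $x_\mu=0$ for $\mu=s_1\cdots s_k$, then the character $(z_s)_s\mapsto z_{s_1}\cdots z_{s_k}$ is trivial on the closure in \eqref{eq:diag}.
Evaluating it on the constant families gives $k=0$.
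\end{Rem}

\begin{proof}[Proof of Theorem \ref{Thm:KMS}]
Take $(e_n)_n\subset\Ped(A)$ as in Section \ref{subsection:KMS}.
It is an approximate unit of $\cT$ and of $\cO$.
Put
\[\cD:=\spa\{T_\mu aT_\nu^\ast:\mu,\nu\in W,\ a\in\Ped(A)\}.\]
This is a dense $\ast$-subalgebra of $\cT$, stable under multiplication by $A$, $T_s$, and $T_s^\ast$.

\emph{Uniqueness.}
Let $\varphi$ be a KMS weight on $\cO$, and assume that it is gauge invariant or that $x_\mu\neq0$ for all $\mu\neq\emptyset$.
For entire $y$, \eqref{eq:KMS} gives $\varphi(e_ny^\ast ye_n)=\varphi(y^\sharp e_n^2y^{\sharp\ast})\leq\varphi(y^\ast y)$.
Given $z\in\cO_+$, apply this to $y=R_k(z^{1/2})$, for which $y^\ast y\leq R_k(z)$, and let $k\to\infty$.
We obtain $\varphi(e_nze_n)\leq\varphi(z)$, and so by lower semi-continuity
\[\varphi(z)=\sup_n\varphi(e_nze_n).\]
If we choose $z$ with $\varphi(z)<\infty$ and $\|z-e_{n+1}\|\leq1/2$, then $e_n^2\leq2e_nze_n$.
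Hence $\varphi(e_n^2)<\infty$, and each $\varphi(e_n\,\cdot\,e_n)$ is a bounded functional.
It follows that $\tau:=\varphi|_{A_+}$ is nonzero and densely defined, and it is tracial by \eqref{eq:KMS}.
It also follows that $\varphi$ is determined by its values on the image of $\cD$, which we now compute.

For $a,b\in\Ped(A)$, polarizing \eqref{eq:KMS} on the span of $T_\mu a$ and $T_\nu b$ gives
\[\varphi(T_\mu ab^\ast T_\nu^\ast)=(c_\mu c_\nu)^{1/2}\varphi(b^\ast T_\nu^\ast T_\mu a).\]
If $\mu\neq\nu$, then $T_\nu^\ast T_\mu$ is $0$, $T_\eta$, or $T_\eta^\ast$ with $\eta\neq\emptyset$.
In that case the right side vanishes, by invariance under the gauge action or under $\gamma$.
Therefore
\begin{equation}\label{eq:formula}
\varphi(T_\mu aT_\nu^\ast)=\delta_{\mu,\nu}c_\mu\tau(a)\quad\text{for }a\in\Ped(A).
\end{equation}
So $\varphi$ is gauge invariant and is determined by $\tau$.
For $a\geq0$ and finite $F\subset S$, we have $\sum_{s\in F}T_s\rho_s(a)T_s^\ast\leq a$, with equality in $\cO$ when $F=S$.
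Applying $\varphi$ gives \eqref{eq:sub}, with equality for finite $S$.

\emph{Existence.}
Let $\tau$ be as in the statement.
Write $\cL\tau:=\sum_sc_s\tau\circ\rho_s$, so that $\omega:=\tau-\cL\tau$ is a positive functional on $\Ped(A)$.
For $N\in\IN$, consider
\[\psi_N(y):=\sum_{|\lambda|<N}c_\lambda\,\omega(y_{\lambda,\lambda})+\sum_{|\lambda|=N}c_\lambda\,\tau(y_{\lambda,\lambda}).\]
For $a\in\Ped(A)_+$ and $m:=N-|\mu|\geq0$, formula \eqref{eq:entry} gives the telescoping sum
\[\psi_N(T_\mu aT_\mu^\ast)=c_\mu\Big(\sum_{k<m}\cL^k\omega(a)+\cL^m\tau(a)\Big)=c_\mu\tau(a).\]
The other monomials have no diagonal entries of length at most $N$.
So on $\cD$ the sums converge absolutely, and $\psi:=\lim_N\psi_N$ is given by the right side of \eqref{eq:formula}.

The maps $y\mapsto\psi_N(e_nye_n)$ are positive functionals on $\cT$ of norm at most $\psi_N(e_n^2)=\tau(e_n^2)$.
They converge on $\cD$, hence pointwise on $\cT$, to a positive functional $\varphi_n$.
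If $S$ is finite, then $\omega=0$, so $\varphi_n$ vanishes on matrices with finitely many nonzero entries, and hence on $\cK$.
In both cases $\varphi_n$ is a functional on $\cO$, invariant under $\gamma$ and the gauge action.

We next check that $\psi(uv)=\psi(v\gamma_{i\beta}(u))$ for $u,v\in\cD$.
This identity, for all $v\in\cD$, passes to sums and products of elements $u$.
So it suffices to take $v=T_\mu aT_\nu^\ast$ and $u\in A\cup\{T_s,T_s^\ast:s\in S\}$.
For $u\in A$ it is the trace property of $\tau$.
For $u=T_s$ both sides equal $\delta_{s\mu,\nu}c_\nu\tau(a)$, and the case $u=T_s^\ast$ follows by taking adjoints.
Since $\psi\circ\gamma_{i\beta/2}=\psi$, we obtain $\psi(u^\ast u)=\psi(u^\sharp u^{\sharp\ast})$.
With $u=e_mye_n$ and $y\in\cD$, this reads
\begin{equation}\label{eq:sym}
\varphi_n(y^\ast e_m^2y)=\varphi_m(y^\sharp e_n^2y^{\sharp\ast}).
\end{equation}
As $\cD$ is spanned by eigenvectors of $\gamma$, we have $R_k(\cD)\subset\cD$.
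By continuity, \eqref{eq:sym} holds for $R_k(y)$ for every $y\in\cO$.
Letting $k\to\infty$, it holds for every entire $y\in\cO$.

Taking the supremum over $m$ in \eqref{eq:sym} shows that $\varphi_n(y^\ast y)$ increases with $n$.
By density, $\varphi_n\leq\varphi_{n+1}$.
Hence $\varphi:=\sup_n\varphi_n$ is additive, lower semi-continuous, and invariant under both actions.
Taking the supremum over $m$ and $n$ in \eqref{eq:sym} gives \eqref{eq:KMS}.
Finally, $\varphi(a)=\sup_n\tau(a^{1/2}e_n^2a^{1/2})=\tau(a)$ for $a\in A_+$.
In particular $\varphi$ is nonzero, and it is densely defined because $\varphi(e_nze_n)\leq\|z\|\tau(e_n^2)$ for $z\in\cO_+$.
\end{proof}

\section{Amenability of the induced actions}\label{section:equiv}
Let $\theta\colon G\acts A$ be an action of a locally compact group which commutes with every $\rho_s$.
Applying $\theta_g$ to the entries of Fock matrices sends $T_\mu aT_\nu^\ast$ to $T_\mu\theta_g(a)T_\nu^\ast$ and preserves $\cK$.
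This defines an action on $\cO$.
It commutes with $\gamma$, so $G$ also acts on $\cO\rtimes_\gamma\IR$.

\begin{Thm}\label{Thm:ame}
If $\theta$ is amenable, then so are $G\acts\cO$ and $G\acts\cO\rtimes_\gamma\IR$.
If $S=\IN$, then the amenability of either action implies that of $\theta$.
\end{Thm}
\begin{proof}
The isomorphism of Lemma \ref{Lem:skew} is equivariant for the pointwise action on $\tilde A$.
The constant functions and evaluation at $0$ give normal equivariant maps $A''\to\tilde A''\to A''$, each sending center into center.
By $(\ast)$, the action on $\tilde A$ is amenable if and only if $\theta$ is.
So it suffices to treat $\cO$.

Suppose that $\theta$ is amenable.
Put $M:=\cO''$ and $N:=A'\cap M$.
The canonical map $A''\to M$ sends $Z(A'')$ into $Z(N)$, so $N$ is amenable by $(\ast)$.
In $M$, put $Q:=1-\sum_sT_sT_s^\ast$ and
\[\Lambda(y):=QyQ+\sum_{s\in S}T_syT_s^\ast,\]
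where the sums converge strongly.
The map $\Lambda$ is normal, unital, completely positive, and equivariant, and it fixes $Z(M)$ pointwise.
The relation $aT_s=T_s\rho_s(a)$ gives $\Lambda(N)\subset N$.
Since $\Lambda(y)T_s=T_sy$ and $T_s^\ast\Lambda(y)=yT_s^\ast$, every fixed point of $\Lambda$ in $N$ commutes with $A$, $T_s$, and $T_s^\ast$, and so lies in $Z(M)$.
Let $E$ be a point-ultraweak cluster point of the averages $\frac1n\sum_{k<n}\Lambda^k|_N$.
Then $\Lambda\circ E=E$ by normality, so $E$ is an equivariant conditional expectation $N\to Z(M)$.
Compose $E$ with an equivariant conditional expectation $L^\infty(G)\vt N\to N$, and restrict to $L^\infty(G)\vt Z(M)$.
This shows that $Z(M)$ is amenable, and so is $M$ by $(\ast)$.

For the converse, let $S=\IN$, and take for $H$ a faithful normal representation of $A''$.
On $\ell^2(W)\otimes H$, the operator $1-\sum_sT_sT_s^\ast$ is the projection onto $\delta_\emptyset\otimes H$.
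Hence $\cO=\cT$ is weakly dense in $\IB(\ell^2(W))\vt A''$.
The resulting normal equivariant surjection from $\cO''$ sends $Z(\cO'')$ into $1\otimes Z(A'')$, and $(\ast)$ applies once more.
\end{proof}

\end{document}
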